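\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Davies' conjecture fails as soon as recurrence does}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every graph with two disjoint transient subgraphs has a subgraph on which the heat kernel ratio $p(x,x;t)/p(y,y;t)$ does not converge, and every transient complete manifold carries a bounded weight with the same effect. There are counterexamples under every volume growth bound that allows transience, even among trees and among rotationally symmetric planes of bounded geometry.
\end{abstract}
\maketitle

Davies \cite[\S5]{D97} conjectured that the heat kernel $p$ of a connected Riemannian manifold has the \emph{strong ratio limit property} (SRLP): for any points $x,y,z$, the ratio $p(x,y;t)/p(z,z;t)$ tends to a positive limit as $t\to\infty$. The conjecture is now known to be false. This paper asks where counterexamples can be found, and how small they can be.

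We consider graphs as well as manifolds. Our graphs and subgraphs are connected, locally finite and unweighted, and on them $p$ is the transition probability of the lazy random walk. Kozma \cite{K14} built a graph with two vertices for which
\begin{equation}\label{eq:nolim}
\frac{p(x,x;t)}{p(y,y;t)}\quad\text{has no limit as }t\to\infty.
\end{equation}
It consists of two specially designed subsets of $\mathbb Z^{22}$, joined by an edge or a path. He also outlined a version for manifolds. A complete proof for manifolds was given recently by Li \cite{L26}, whose example is a warped cylinder of bounded curvature; its product with a line is an example with one end. All these spaces have at least cubic volume growth. In the positive direction, SRLP holds on recurrent graphs \cite{O61}, and on manifolds all of whose positive harmonic functions are constant, in particular on recurrent ones \cite[Corollary 2.7]{ABJ02}, \cite{P06}.

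Our main result is that nothing beyond transience is needed from the two halves of such a construction.

\begin{thm}\label{thm:graph}
Let $G$ be a graph containing two vertex-disjoint transient subgraphs. Then $G$ has a subgraph in which \eqref{eq:nolim} holds for two adjacent vertices $x,y$.
\end{thm}

This gives a converse to the recurrence criterion. Write $G\times K_2$ for two copies of $G$ with corresponding vertices joined.

\begin{cor*}
A graph $G$ is recurrent if and only if every subgraph of $G\times K_2$ has SRLP. If $G$ is a tree, or is vertex-transitive, or is planar with bounded degrees, then $G$ is recurrent if and only if every subgraph of $G$ has SRLP.
\end{cor*}

For instance, $\mathbb Z^d$ contains a counterexample exactly when $d\ge3$. The factor $K_2$ cannot be dropped for all graphs, as we show by an example with unbounded degrees. We do not know whether it can be dropped for all graphs of bounded degree. On manifolds no doubling is needed. There the role of a subgraph is played by a smooth weight $w:M\to(0,1]$, and $p$ is the heat kernel of $w^{-1}\dv(w\nabla)$ with respect to $w\,d\mathrm{vol}$.

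\begin{thm}\label{thm:weight}
A complete connected Riemannian manifold $M$ is recurrent if and only if SRLP holds for every smooth weight $w:M\to(0,1]$. If $M$ is transient, there are $x,y\in M$ such that for every $N>1$ some such weight gives
\[
\liminf_{t\to\infty}\frac{p(x,x;t)}{p(y,y;t)}\le\frac1N,\qquad
\limsup_{t\to\infty}\frac{p(x,x;t)}{p(y,y;t)}\ge N.
\]
\end{thm}

Next we find the exact volume threshold. Say that a space has \emph{growth at most $v$} if the ball of radius $r$ around some fixed point has volume (for graphs, cardinality) at most $v(r)$ for all large $r$.

\begin{thm}\label{thm:volume}
Let $v:[1,\infty)\to(0,\infty)$ be nondecreasing, with
\begin{equation}\label{eq:test}
\int_1^\infty\frac{r\,dr}{v(r)}<\infty.
\end{equation}
Then each of the following classes contains a space of growth at most $v$ in which \eqref{eq:nolim} holds for some $x,y$:
\begin{enumerate}
\item[(a)] trees with degrees at most $3$;
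\item[(b)] complete rotationally symmetric metrics on $\mathbb R^2$ with bounded curvature and positive injectivity radius, with their Laplace--Beltrami operators.
\end{enumerate}
\end{thm}

Condition \eqref{eq:test} is necessary. If the integral diverges, then every bounded degree graph and every complete manifold of growth at most $v$ is recurrent (by the Nash-Williams criterion \cite[Chapter 2]{LP16} and by \cite[\S7]{G99}), and so has SRLP. Thus Davies' conjecture is true under the growth bound $r^2\log r$ and false under $r^2\log^{1+\varepsilon}r$. Multiplying (b) by a flat torus of unit volume gives one-ended examples in every dimension above two.

Finally, on graphs the criterion by harmonic functions also has a converse, and it holds pair by pair.

\begin{thm}\label{thm:pairs}
To any graph $G$ one can attach finite binary trees, at distinct vertices, so that in the resulting graph the following is true for all $x,y\in G$. Statement \eqref{eq:nolim} holds if and only if $h(x)\ne h(y)$ for some positive harmonic function $h$ on $G$.
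\end{thm}

When $G$ is the $3$-regular tree, the ratio therefore diverges for every two distinct vertices of $G$.

From \cite{K14} we take the idea of two halves which dominate in turn, on widely separated scales. Both \cite{K14} and \cite{L26} decide which half dominates by comparing heat kernel bounds in two different dimensions. No such bounds are available in an arbitrary transient graph, and we use none. We look instead at the resistance from $x$ to infinity, and subtract the corresponding quantity for a walk killed at a small rate $\lambda$. The difference is a smoothed version of $\sum_{t>1/\lambda}p(x,x;t)$. Now create a bottleneck of small resistance $\eta$, extremely far away. The first term grows by $\eta$, while the killed walk does not notice. If $\lambda$ was chosen small enough beforehand, this bottleneck accounts for almost all of the difference, and the vertex on its side of the graph gains more than the other. Theorem \ref{thm:volume}(b) has no two halves and needs one more idea, which we explain in \S\ref{sec:man}.

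\section{Proofs}

We use the basic theory of electrical networks as in \cite[Chapters 2--3]{LP16}. Let $P$ be the transition operator of the lazy walk on a graph $G$, and let $q(x,y;t)=p(x,y;t)/\deg y$. For $\lambda\ge0$ and finitely supported $f$ put
\[
\E_\lambda(f)=\sum_{\{z,z'\}\in E(G)}(f(z)-f(z'))^2+\lambda\sum_z f(z)^2\deg z .
\]
This is the quadratic form of $2+\lambda-2P$ in $\ell^2(\deg)$. Hence
\begin{equation}\label{eq:R}
R_G(x;\lambda):=\sup_f\frac{f(x)^2}{\E_\lambda(f)}=\frac12\sum_{t\ge0}(1+\lambda/2)^{-t-1}q(x,x;t).
\end{equation}
The number $R_G(x;0)$ is the effective resistance from $x$ to infinity. For $\lambda>0$, on the other hand, $R$ is almost local. If $G$ and $G'$ have the same ball of radius $r$ around $x$, then the terms with $t<r$ agree, so
\begin{equation}\label{eq:local}
|R_G(x;\lambda)-R_{G'}(x;\lambda)|\le\lambda^{-1}(1+\lambda/2)^{-r}.
\end{equation}
For transient $G$ define
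\[
D_G(x;\lambda)=R_G(x;0)-R_G(x;\lambda).
\]
It is nonnegative and tends to $0$ as $\lambda\to0$.

\begin{lem}\label{lem:abel}
Suppose $D(y;\lambda_k)/\lambda_k\to\infty$ for some sequence $\lambda_k>0$. Then $q(y,y;t)$ does not decay exponentially, and every limit point of $D(x;\lambda_k)/D(y;\lambda_k)$ lies between the lower and upper limits of $q(x,x;t)/q(y,y;t)$.
\end{lem}

\begin{proof}
By \eqref{eq:R}, $D(z;\lambda)=\sum_t c_t(\lambda)q(z,z;t)$, where $0\le c_t(\lambda)\le\lambda(t+1)$ and $c_t$ does not depend on $z$. The hypothesis therefore forces $\sum_t(t+1)q(y,y;t)=\infty$. For fixed $T$, the terms with $t\le T$ contribute $O(\lambda_k)=o(D(y;\lambda_k))$ to both $D(x;\lambda_k)$ and $D(y;\lambda_k)$. The ratio of the remaining sums lies between the infimum and the supremum of $q(x,x;t)/q(y,y;t)$ over $t>T$.
\end{proof}

The next lemma is the graph form of a known fact, see \cite{D97} and \cite[\S2]{P06}.

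\begin{lem}\label{lem:harm}
Suppose $q(o,o;t)$ does not decay exponentially. Then every sequence of times tending to infinity has a subsequence along which $q(\cdot,\cdot;t)/q(o,o;t)$ converges pointwise to a positive function which is harmonic in each variable.
\end{lem}

\begin{proof}
By irreducibility, no $q(x,x;t)$ decays exponentially. Since $0\le P\le1$ as an operator, $q(x,x;t)$ is the $t$-th moment of a measure on $[0,1]$ whose support contains $1$. Hence $q(x,x;t+1)/q(x,x;t)\to1$. Given $x,y$ there are $m$ and $c>0$ with $q(x,y;t+m)\ge cq(o,o;t)$ and $q(o,o;t+m)\ge cq(x,y;t)$. So for large $t$ the ratios are bounded above and below, and positive subsequential limits exist. The Cauchy--Schwarz inequality for the nonnegative operator $P^t(1-P)$ gives $q(x,y;t+1)-q(x,y;t)=o(q(o,o;t))$, so the limits are harmonic.
\end{proof}

We now construct the bottlenecks. It is essential that the bounds below do not depend on $r$.

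\begin{lem}\label{lem:cut}
Let $A$ be transient, $x\in A$ and $R=R_A(x;0)$. For every $0<\eta<\frac14$ and every $r$ there is a subgraph $A'$ with the same ball of radius $r$ around $x$ such that
\[
R+\eta\le R_{A'}(x;0)\le(R+\eta)(1-2\sqrt\eta)^{-2}.
\]
\end{lem}

\begin{proof}
Let $i$ be the unit current flow from $x$ to infinity, so that $\|i\|_2^2=R$. Choose $n>r$ so large that $|i|\le\sqrt\eta$ on all the edges joining the spheres of radii $n$ and $n+1$ around $x$. Delete these finitely many edges one at a time. At the end the resistance is infinite. Consider the last stage at which it is less than $R+\eta$. Let $j$ be the unit current flow at that stage, let $e$ be the next edge to be deleted, and let $A'$ be the component of $x$ after its deletion. The lower bound holds by definition.

The flow $i$ has the least norm in the affine space of finite energy unit flows in $A$, and $j$ belongs to that space. Hence $\|j-i\|_2^2=\|j\|_2^2-\|i\|_2^2<\eta$, and so $|j(e)|\le2\sqrt\eta$. Being a gradient, $j$ is acyclic. Start at $x$ and leave each vertex along an edge chosen with probability proportional to the outgoing flow. This produces a random infinite simple path which uses each edge $e'$ with probability at most $|j(e')|$, see \cite[\S3.1]{LP16}. Condition the path to avoid $e$. Its expectation is then a unit flow in $A'$ bounded by $|j|/(1-2\sqrt\eta)$, and Thomson's principle gives the upper bound.
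\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Take a shortest path between the two given subgraphs, and add all of it except its last edge and vertex to the first one. We get disjoint transient subgraphs $A_0\ni x$ and $B_0\ni y$ with $x$ adjacent to $y$ in $G$.

Put $\eta_0=r_0=1$. For odd $k$, given $A_{k-1}$ and $B_{k-1}$, make the following choices in order.
\begin{enumerate}
\item Take $\eta_k\in(0,\frac14)$ so small that Lemma \ref{lem:cut}, applied to $A_{k-1}$ with $\eta=\eta_k$, raises the resistance by at most $2^{-k}\eta_{k-1}$, whatever $r$ is. In particular $\eta_k\le2^{-k}\eta_{k-1}$.
\item Take $\lambda_k>0$ so small that $\lambda_k$, $D_{A_{k-1}}(x;\lambda_k)$ and $D_{B_{k-1}}(y;\lambda_k)$ are all at most $\eta_k/k$.
\item Take an integer $r_k>r_{k-1}$ so large that the right side of \eqref{eq:local}, with $\lambda_k$ and $r_k$, is at most $\eta_k/k$.
\item Obtain $A_k$ from $A_{k-1}$ by Lemma \ref{lem:cut} with $\eta_k$ and $r_k$, and put $B_k=B_{k-1}$.
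\end{enumerate}
For even $k$ exchange the roles of $(A,x)$ and $(B,y)$.

Each ball around $x$ eventually stops changing. Let $A$ be the union of the final balls, and define $B$ likewise. We have $R_A(x;0)=\lim R_{A_k}(x;0)$. Indeed, one inequality follows from $A\subset A_k$. The other holds because a finitely supported function on $A$ has the same energy in $A_k$ for large $k$. The same is true for $B$. The steps after the $k$-th raise the resistances by at most $2^{-k}\eta_k$ in total. So $A$ and $B$ are transient, and for odd $k$
\begin{equation}\label{eq:dom}
D_A(x;\lambda_k)\ge(1-1/k)\eta_k,\qquad D_B(y;\lambda_k)\le(2/k+2^{-k})\eta_k .
\end{equation}
For even $k$ the two bounds are exchanged.

Let $H$ consist of $A$, $B$ and the edge $xy$. Define $a_\lambda$ and $b_\lambda$ by
\[
1/a_\lambda=\lambda+1/R_A(x;\lambda),\qquad 1/b_\lambda=\lambda+1/R_B(y;\lambda).
\]
The infimum of $\E_\lambda(f)$ on $H$, given $f(x)=\alpha$ and $f(y)=\beta$, is $\alpha^2/a_\lambda+\beta^2/b_\lambda+(\alpha-\beta)^2$. Therefore
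\[
R_H(x;\lambda)=\frac{a_\lambda(1+b_\lambda)}{1+a_\lambda+b_\lambda},\qquad
R_H(y;\lambda)=\frac{b_\lambda(1+a_\lambda)}{1+a_\lambda+b_\lambda}.
\]
Write $a=a_0$, $b=b_0$, $D_A=D_A(x;\lambda)$ and $D_B=D_B(y;\lambda)$. Then $a-a_\lambda=D_A+O(\lambda)$ and $b-b_\lambda=D_B+O(\lambda)$. Differentiating the two fractions gives, as $\lambda\to0$,
\begin{align*}
(1+a+b)^2D_H(x;\lambda)&=(1+o(1))\big((1+b)^2D_A+a^2D_B\big)+O(\lambda),\\
(1+a+b)^2D_H(y;\lambda)&=(1+o(1))\big(b^2D_A+(1+a)^2D_B\big)+O(\lambda).
\end{align*}
By \eqref{eq:dom}, $D_H(y;\lambda_k)/\lambda_k\to\infty$. Moreover $D_H(x;\lambda_k)/D_H(y;\lambda_k)$ tends to $(1+1/b)^2>1$ along odd $k$, and to $(1+1/a)^{-2}<1$ along even $k$. Lemma \ref{lem:abel} now gives \eqref{eq:nolim}.
\end{proof}

\begin{proof}[Proof of the corollary]
If $G$ is recurrent then so are $G\times K_2$ and all its subgraphs, so they have SRLP. If $G$ is transient, Theorem \ref{thm:graph} applies to $G\times K_2$. It remains to find two disjoint transient subgraphs of a transient $G$ in the three special cases.

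In a tree, consider the unit current flow from a root. It has finite energy, so it uses two edges of the same level. The subtrees beyond them are transient. A transient vertex-transitive graph contains a transient tree, by work of Thomassen \cite{T92}; see \cite[\S5]{W00}.

A transient planar graph of bounded degree has a nonconstant bounded harmonic function $h$ \cite{BS96}. The limit of $h$ along the walk is not almost surely constant. So for some $c$, each of the sets $\{h>c\}$ and $\{h<c\}$ has a component in which the walk, suitably started, stays forever with positive probability. Until it exits, the walk can be coupled to move like the walk on that component. Since it visits each vertex finitely often, both components are transient.
\end{proof}

\begin{rem*}
Join $n-1$ to $n$ by $n^2$ disjoint paths of length two, for every $n\ge1$. This graph is transient. In any infinite subgraph, every finite set is cut off from infinity by a single vertex, so harmonic functions are constant by the maximum principle. Also $q(o,o;2t)\ge1/\sum_{d(o,z)\le t}\deg z$ by Cauchy--Schwarz, and this decays only polynomially. By Lemma \ref{lem:harm} every subgraph has SRLP. So one transient subgraph is not enough in Theorem \ref{thm:graph}.
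\end{rem*}

\begin{proof}[Proof of Theorem \ref{thm:volume}(a)]
We first regularize $v$. By \eqref{eq:test} and monotonicity, the numbers $e_j=4^j/v(2^j)$ are summable. Define a smooth increasing function $F$ on $[0,\infty)$ by
\begin{equation}\label{eq:F}
\frac1{F(r)}=\sum_{j\ge0}\frac{2^je_j}{4^j+r^2}.
\end{equation}
Then, for $r\ge1$,
\begin{equation}\label{eq:Fprop}
\int_0^\infty\frac{ds}{F(s)}<\infty,\qquad F(r+1)\le(1+1/r)^2F(r),\qquad rF(r)\le10v(r).
\end{equation}
The first two are checked term by term. For the third, keep only the term with $2^j\le r<2^{j+1}$.

Fix $0<c\le\min\{1/100,1/F(3)\}$, and let $N_n$ be the largest power of $2$ not exceeding $\max\{1,cF(n)\}$. Then $N_0=1$ and $N_{n+1}/N_n\in\{1,2\}$. So the spherically symmetric tree with $N_n$ vertices at level $n$ has degrees at most $3$. It is transient because $\sum1/N_n<\infty$. The ball of radius $r$ around any fixed vertex has at most $(1+o(1))crF(r)$ vertices, which is less than $v(r)$ for large $r$. Subgraphs inherit this bound, and the proof of the corollary provides one satisfying \eqref{eq:nolim}.
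\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
If $G$ is recurrent, attach nothing. Otherwise let $g=\frac12\sum_tq(\cdot,\cdot;t)$ be its Green function. Attaching finite trees changes neither $R(x;0)=g(x,x)$ for $x\in G$ nor the harmonic functions, which extend as constants to the trees. Let $\ell^-(x,y)$ and $\ell^+(x,y)$ be the lower and upper limits of $g(x,z)/g(y,z)$ as $z\to\infty$. They are finite and positive. List the triples $(x,y,\ell^\pm(x,y))$ in a sequence $(x_k,y_k,\ell_k)$, each one infinitely often.

At step $k$ pick a new vertex $z_k\in G$, outside the finitely many balls frozen so far, with $|g(x_k,z_k)/g(y_k,z_k)-\ell_k|\le1/k$. Temporarily attach an infinite binary tree with root $z_k$. This tree has resistance $1$, so its effect is to add $f(z_k)^2$ to $\E_0(f)$. The formula for a rank one perturbation shows that in the temporary graph
\[
R(x;0)=g(x,x)-\frac{g(x,z_k)^2}{1+g(z_k,z_k)},\qquad x\in G.
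\]
Let $\eta_k$ be the subtracted term for $x=y_k$. Choose $\lambda_k>0$ so that $\lambda_k$, $D(x_k;\lambda_k)$ and $D(y_k;\lambda_k)$ are at most $\eta_k/k$ in the temporary graph. Choose $r_k$ so that the right side of \eqref{eq:local} is at most $\eta_k/k$. Then cut the tree off at depth $r_k$, and freeze the balls of radius $r_k$ around $x_k$ and $y_k$.

In the final graph, along the indices $k$ of a fixed triple $(x,y,\ell)$,
\[
D(x;\lambda_k)=(\ell^2+o(1))\eta_k,\qquad D(y;\lambda_k)=(1+o(1))\eta_k.
\]
By Lemma \ref{lem:abel}, \eqref{eq:nolim} holds whenever $\ell^-(x,y)<\ell^+(x,y)$, and Lemma \ref{lem:harm} is applicable.

On any ball of $G$, a positive harmonic function $h$ coincides with the Green potential of a positive measure on the boundary of the ball (its balayage). Letting the ball grow gives $\ell^-(x,y)\le h(x)/h(y)\le\ell^+(x,y)$. This applies also to the constant function, so $h(x)\neq h(y)$ implies $\ell^-<\ell^+$. Conversely, if all positive harmonic functions agree at $x$ and $y$, then $q(x,x;t)/q(y,y;t)\to1$ by Lemma \ref{lem:harm}.
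\end{proof}

\section{Manifolds}\label{sec:man}

On a manifold we replace points by bounded, compactly supported functions $\phi$. The weight will always equal $1$ on their supports, and integrals with no measure indicated are with respect to Riemannian volume. Put
\begin{gather*}
p(\phi;t)=\iint p(z,z';t)\phi(z)\phi(z'),\\
R(\phi;\lambda)=\int_0^\infty e^{-\lambda t}p(\phi;t)\,dt=\sup_{f\in C_c^\infty}\frac{(\int\phi f)^2}{\int(|\nabla f|^2+\lambda f^2)w},
\end{gather*}
and $D(\phi;\lambda)=R(\phi;0)-R(\phi;\lambda)$. By the spectral theorem $p(\phi;t)$ is nonnegative, bounded and nonincreasing. Lemma \ref{lem:abel} holds for $p(\phi;t)$ and $p(\psi;t)$ with the same proof. We need two other standard facts.

\emph{Locality.} If two complete weighted manifolds agree on the $r$-neighbourhood of the support of $\phi$, then their values of $p(\phi;t)$ differ by at most $2\|\phi\|_2^2e^{-r^2/4t}$. This follows from finite propagation speed, since the heat semigroup is a Gaussian average of wave operators \cite{CGT82}. So for fixed $t$ or fixed $\lambda>0$, remote changes have uniformly small effect on $p(\phi;t)$ and $R(\phi;\lambda)$.

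\emph{Limit kernels.} If the bottom of the spectrum is $0$, then the conclusion of Lemma \ref{lem:harm} holds for $p$, with locally uniform convergence \cite{D97}, \cite[\S2]{P06}. We call the limits \emph{limit kernels}. In particular, every recurrent weighted manifold has SRLP.

No doubling is needed in Theorem \ref{thm:weight} because the gradient lines of the Green function, the \emph{Green lines} of Brelot and Choquet \cite{BC51}, never meet.

\begin{lem}\label{lem:lines}
A complete transient manifold contains disjoint closed sets $A,B$ and closed balls $V_x\subset A$, $V_y\subset B$ with centres $x,y$, with the following property. There is a square integrable vector field vanishing outside $A$ whose distributional divergence is a bounded probability density $\phi$ supported in the interior of $V_x$. The same holds for $B$, with a density $\psi$ supported in the interior of $V_y$.
\end{lem}

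\begin{proof}
The dimension is at least two. Let $g$ be the Green function with some fixed pole, and let $X=-\nabla g$. Take a small closed disc $\Sigma$ in a level set $\{g=a\}$, on which $X\ne0$, and let $\sigma$ be the flux measure of $X$ on $\Sigma$. On $\{g\le a\}$ the field $X$ is smooth, divergence free and square integrable. Since $g$ strictly decreases along the forward trajectories from $\Sigma$, they are disjoint, and the flow carries $\sigma\times dt$ to the volume on their union. Hence almost every trajectory spends finite time in each compact set. As the speed is locally bounded, it tends to infinity.

Parametrize these trajectories by arc length, which is infinite by completeness. By Egorov's theorem, they tend to infinity uniformly over starting points in some compact $E\subset\Sigma$ with $\sigma(E)>0$. So for compact $E'\subset E$, the union $T(E')$ of the trajectories from $E'$ is closed. Choose $x\ne y$ in the support of $\sigma|_E$, and disjoint compact neighbourhoods $E_x,E_y$ of them in $E$. Choose the balls so small that $A=V_x\cup T(E_x)$ and $B=V_y\cup T(E_y)$ are disjoint. Then shrink $E_x,E_y$ so that they lie in the interiors of the balls.

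Let $\zeta$ be smooth and nonincreasing, with $\zeta(a)=0$ and $\zeta=1$ on $(-\infty,a-\tau]$. Integration by parts along the trajectories shows that the field $\zeta(g)X1_{T(E_x)}/\sigma(E_x)$ has divergence
\[
\phi=-\zeta'(g)|X|^21_{T(E_x)}/\sigma(E_x).
\]
For small $\tau>0$ this is a probability density supported in the interior of $V_x$. The same construction works for $y$.
\end{proof}

Fix these objects, and indicate the weight by a subscript. Thomson's principle reads
\begin{equation}\label{eq:thomson}
R_w(\phi;0)=\min\Big\{\int|Y|^2/w:\ \dv Y=\phi\Big\}.
\end{equation}
So there is a $K$ such that $R_w(\phi;0),R_w(\psi;0)\le K/2$ whenever $w=1$ on $A\cup B$. Let $\Theta:M\to[0,1]$ be smooth, equal to $1$ near $A$ and to $0$ near $B$. Given $0<\varepsilon<1$, choose a smooth weight $w_0:M\to(0,1]$ with
\[
w_0=1\text{ on }A\cup B,\qquad\int|\nabla\Theta|^2w_0\le\frac{\varepsilon^2}{8K}.
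\]
This is possible because the support of $\nabla\Theta$ is disjoint from the closed set $A\cup B$. The following lemma replaces Lemma \ref{lem:cut}.

\begin{lem}\label{lem:wall}
Let $w\le w_0$ be a weight equal to $1$ on $V_x\cup V_y$, with $R_w(\phi;0),R_w(\psi;0)\le K$. For every $0<s\le16K$ and every compact $L\supset V_x\cup V_y$ there is a weight $w'\le w$, equal to $w$ on $L$, such that
\[
s/16\le R_{w'}(\phi;0)-R_w(\phi;0)\le2s,\qquad 0\le R_{w'}(\psi;0)-R_w(\psi;0)\le2\varepsilon s.
\]
The same holds with $\phi$ and $\psi$ exchanged.
\end{lem}

\begin{proof}
Let $\E(f,f')=\int\langle\nabla f,\nabla f'\rangle w$, and let $\mathcal D$ be the completion of $C_c^\infty$ in this energy. Recall that $\mathcal D$ is stable under truncation, and that its bounded elements can be multiplied by bounded functions of finite energy. Let $u_\phi,u_\psi\in\mathcal D$ be the Green potentials. They are positive and continuous, smooth off $V_x\cup V_y$, and satisfy $\E(u_\phi,f)=\int\phi f$ and $\E(u_\psi,f)=\int\psi f$ for $f\in\mathcal D$. Taking $f=\min(u_\phi,a)$ gives
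\begin{equation}\label{eq:flux}
\int_{\{u_\phi<a\}}|\nabla u_\phi|^2w\le a\qquad(a>0),
\end{equation}
and similarly for $u_\psi$.

Put $U=u_\phi+u_\psi/\varepsilon$, and choose $\delta>0$ with $U>2\delta$ on $L$. Let $\beta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Our weight is $w'=w^{(s)}$, where
\[
\frac1{w^{(s)}}=\frac1w\Big(1+\frac s\delta\,\beta(U/\delta)\Big).
\]
Where $\beta(U/\delta)\neq0$ we have $u_\phi<2\delta$ and $u_\psi<2\varepsilon\delta$. Inserting the fields $-w\nabla u_\phi$ and $-w\nabla u_\psi$ into \eqref{eq:thomson} for $w^{(s)}$, and using \eqref{eq:flux}, we get both upper bounds. Both differences are nonnegative since $w'\le w$.

For the remaining bound let $f=\Theta\min(U/\delta,1)\in\mathcal D$. Then $\int\phi f=1$ and $\int\psi f=0$, so $\E(U,f)=1$. Since $\E(U,U)\le4K/\varepsilon^2$, expanding $\nabla f$ gives
\[
\frac1\delta\int_{\{U<\delta\}}\Theta|\nabla U|^2w\le1+\sqrt{\E(U,U)\E(\Theta,\Theta)}\le2 .
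\]
On $\{U<\delta\}$ we have $w^{(s)}\le\delta w/s$. Therefore
\[
\int|\nabla f|^2w^{(s)}\le2\E(\Theta,\Theta)+\frac2{s\delta}\int_{\{U<\delta\}}\Theta^2|\nabla U|^2w\le\frac1{4K}+\frac4s .
\]
At $s=16K$ this yields $R_{w^{(s)}}(\phi;0)\ge2K\ge R_w(\phi;0)+K$. By \eqref{eq:thomson}, $R_{w^{(s)}}(\phi;0)$ is a minimum of affine functions of $s$, hence concave. The lower bound $s/16$ follows for all $s\le16K$. To exchange $\phi$ and $\psi$, use $1-\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
A weight $w\le1$ preserves recurrence, so only the transient case needs proof. Put $s_k=8^{-k^2}K$. Given $w_{k-1}$, choose $\lambda_k>0$ so that $\lambda_k$, $D_{w_{k-1}}(\phi;\lambda_k)$ and $D_{w_{k-1}}(\psi;\lambda_k)$ are at most $s_k/k$. By locality, choose a compact $L_k\supset V_x\cup V_y$ such that changes outside it alter $R(\phi;\lambda_k)$ and $R(\psi;\lambda_k)$ by at most $s_k/k$. We take the $L_k$ to be increasing balls exhausting $M$. Obtain $w_k$ from Lemma \ref{lem:wall} with $s_k$ and $L_k$, exchanging $\phi$ and $\psi$ when $k$ is even. The lemma remains applicable because $\sum2s_k\le K/2$.

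The weights stabilize locally, and decrease to a smooth positive weight $w$. As for graphs, $R_w(\cdot\,;0)=\lim R_{w_k}(\cdot\,;0)$. Since $\sum_{j>k}s_j=o(s_k)$, we have for odd $k$
\[
D_w(\phi;\lambda_k)\ge(\tfrac1{16}-o(1))s_k,\qquad D_w(\psi;\lambda_k)\le(2\varepsilon+o(1))s_k.
\]
By Lemma \ref{lem:abel}, the bottom of the spectrum is $0$ and $\liminf p(\psi;t)/p(\phi;t)\le32\varepsilon$. Thus some limit kernel $\kappa$ satisfies $\iint\kappa\,\psi\otimes\psi\le32\varepsilon\iint\kappa\,\phi\otimes\phi$. Apply the Harnack inequality in $V_x$ and $V_y$ to each variable of $\kappa$. It gives $\kappa(y,y)\le C\varepsilon\kappa(x,x)$, where $C$ does not depend on $\varepsilon$ because $w=1$ on these balls. The even $k$ give another limit kernel with $x$ and $y$ exchanged. Take $\varepsilon<1/(CN)$.
\end{proof}

\begin{rem*}
To get a Laplace--Beltrami operator, add $w^2d\theta^2$ to the metric of $M$. On the resulting complete manifold $M\times\mathbb S^1$, the ratio $p(\phi;t)/p(\psi;t)$ is the same as above. So for small $\varepsilon$ there is more than one limit kernel, and SRLP fails.
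\end{rem*}

We turn to metrics $dr^2+f(r)^2d\theta^2$ on the plane. Here the competition is between two Fourier modes. A remote narrow neck turns the disc inside it into a trap. At first both modes feel the trap to a comparable degree, but the mode $\cos\theta$ leaks out slightly faster than the radial one, and eventually becomes negligible.

Call a smooth profile $f$, positive for $r>0$, \emph{admissible} if $f(r)=r$ on $[0,1]$ and $1/f$ is bounded and integrable on $[1,\infty)$. In the coordinate $s=\int_1^r dr/f$ the metric is $f^2(ds^2+d\theta^2)$, and $s$ ranges over $(-\infty,S)$, where $S=\int_1^\infty dr/f$. Fix a smooth nonzero radial function $\phi_0\ge0$ supported in $\frac12\le r\le1$. Put $\phi_1=\sqrt2\,\phi_0\cos\theta$ and $d\nu=\phi_0f^2ds$. The measure $\nu$ lives on $[-\log2,0]$ and does not depend on $f$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and let $b(r)=1/(\pi(1+r^2))$. Given $r_*\ge1$ and $\varepsilon>0$, insert a neck at radius $\rho$ by setting
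\begin{equation}\label{eq:neck}
\frac1{f_\rho(r)}=\frac1{f(r)}+\varepsilon\chi(r-r_*)\,b(r-\rho).
\end{equation}

\begin{lem}\label{lem:neck}
Fix an admissible $f$, and fix $r_*$ and $\varepsilon$. Let $T=\int_0^\rho f_\rho\,dr$, $\gamma_0=\varepsilon$ and $\gamma_1=(1-e^{-2\varepsilon})/2<\gamma_0$. As $\rho\to\infty$ we have $T\to\infty$, and the heat kernel of the profile $f_\rho$ satisfies
\[
T\,p(\phi_m;\tau T)\to A_me^{-\tau/\gamma_m},\qquad A_m=2\pi\Big(\int e^{m(s-S)}d\nu(s)\Big)^2,
\]
for $m=0,1$ and every $\tau>0$. Here $S$ refers to the original profile $f$.
\end{lem}

\begin{proof}
The $f_\rho$ are uniformly bounded below on $[1,\infty)$, so $T\to\infty$. Use the coordinate $s$ of $f_\rho$. Its upper limit $S_\rho$ is less than $S+\varepsilon$ and tends to $S+\varepsilon$. Let $d\mu_\rho=f_\rho^2ds/T=f_\rho\,dr/T$.

We claim that $\mu_\rho\to\delta_S$ weakly on $(-\infty,s_1]$ whenever $S<s_1<S+\varepsilon$. For fixed $l$, the sets $\{r\le l\}$ and $\{|r-\rho|\le l\}$ have mass $O(1/T)$, so $\{l\le r\le\rho-l\}$ has mass tending to $1$. The $s$-coordinates of $r=l$ and of $r=\rho\pm l$ tend to $\int_1^l dr/f$ and to $S+\varepsilon\int_{-\infty}^{\pm l}b$. Letting $l\to\infty$ proves the claim.

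Separation of variables gives, for $\lambda\ge0$,
\[
R(\phi_m;\lambda/T)=2\pi\sup_u\Big\{2\int u\,d\nu-\int(u'^2+m^2u^2)\,ds-\lambda\int u^2d\mu_\rho\Big\}.
\]
The supremum is over bounded functions $u(s)$ of finite energy which vanish near $[S_\rho,\infty)$. It converges to the same supremum with $\delta_S$ in place of $\mu_\rho$ and with boundary condition $u(S+\varepsilon)=0$. For the lower bound use a fixed $u$ vanishing near $S+\varepsilon$. For the upper bound, note that near-maximizers have bounded energy, since $|\int u\,d\nu|\le C\|u'\|_2$. So a subsequence converges locally uniformly to some $u$ with $u(S+\varepsilon)=0$. The energy is lower semicontinuous, and by the claim the lower limit of the last integral is at least $u(S)^2$.

Consider the operator $-d^2/ds^2+m^2$ on $(-\infty,S+\varepsilon)$. Its Green function with pole $S$, bounded at $-\infty$ and zero at $S+\varepsilon$, equals $\gamma_me^{m(s-S)}$ for $s\le S$. The formula for a rank one perturbation therefore gives
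\begin{align*}
\int_0^\infty(1-e^{-\lambda\tau})\,Tp(\phi_m;\tau T)\,d\tau&=D(\phi_m;\lambda/T)\\
&\to\frac{A_m\lambda\gamma_m^2}{1+\lambda\gamma_m}=\int_0^\infty(1-e^{-\lambda\tau})A_me^{-\tau/\gamma_m}\,d\tau.
\end{align*}
Subtracting this relation at $\lambda$ from the one at $\lambda+1$ shows that the Laplace transforms of the measures $(1-e^{-\tau})Tp(\phi_m;\tau T)\,d\tau$ converge. So these measures converge weakly to $(1-e^{-\tau})A_me^{-\tau/\gamma_m}d\tau$. Since $p(\phi_m;\cdot)$ is monotone and the limiting density is continuous, pointwise convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}(b)]
Start from an admissible $f_0$ equal to $F/100$ on $[2,\infty)$, with $F$ as in \eqref{eq:F}. Let $S_0=\int_1^\infty dr/f_0$ and $r_1=2$. We obtain $f_k$ from $f_{k-1}$ by \eqref{eq:neck}, with $\varepsilon=2^{-k}$, $r_*=r_k$ and a large $\rho$.

At every step $S\le S_0+1$, so $A_1/A_0\ge e^{-2S}/4>c_*:=e^{-2S_0-2}/5$. Apply Lemma \ref{lem:neck} with one very small and one very large $\tau$. Since $\gamma_1<\gamma_0$, for large $\rho$ we get times $t_k,t_k'\ge k$ with
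\begin{equation}\label{eq:modes}
\frac{p(\phi_1;t_k)}{p(\phi_0;t_k)}>c_*,\qquad\frac{p(\phi_1;t_k')}{p(\phi_0;t_k')}<\frac1k .
\end{equation}
Take $\rho$ also so large that on $[r_k,r_k+1]$ the first two derivatives of the term added in \eqref{eq:neck} are at most $1/f_0$ in absolute value. Then use locality to choose $r_{k+1}>r_k+1$ such that no change of the profile beyond $r_{k+1}$ can spoil \eqref{eq:modes}. The profiles stabilize locally to a smooth profile $f$, which defines a complete metric satisfying \eqref{eq:modes} for all $k$.

Let us check the geometry. Since $f\le f_0$, \eqref{eq:Fprop} shows that the growth is at most $v$. By \eqref{eq:F} it is also polynomial, so the bottom of the spectrum is $0$. The function $b$ and all the terms of \eqref{eq:F} satisfy $|h'|+|h''|\le7h$, and the intervals $[r_k,r_k+1]$ are disjoint. Hence on $[1,\infty)$ the function $\omega=1/f$ is bounded and satisfies $|\omega'|+|\omega''|\le C\omega$. So the curvature $-f''/f=\omega''/\omega-2(\omega'/\omega)^2$ is bounded, and the volumes of unit balls are bounded below. Together these bound the injectivity radius from below \cite{CGT82}.

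Finally, let $\kappa$ be a limit kernel, normalized at the origin $o$. It is harmonic in each variable and invariant under simultaneous rotations and reflections. So on the flat unit disc
\[
\kappa\big((r,\theta),(r',\theta')\big)=1+\sum_{m\ge1}c_m(rr')^m\cos m(\theta-\theta').
\]
Along the corresponding times, $p(\phi_1;t)/p(\phi_0;t)$ tends to a fixed positive multiple of $c_1$. By \eqref{eq:modes}, there is one limit kernel with $c_1>0$ and another with $c_1=0$. Their diagonals $1+\sum c_mr^{2m}$ differ at some point $x$ of the disc. For this $x$ the ratio $p(x,x;t)/p(o,o;t)$ has no limit.
\end{proof}

\end{document}
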